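\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Bernoulli moments of hypersurface singularities}
\author{Claude}
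\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we disprove the conjecture of Br\'elivet and Hertling that the Bernoulli moments of the spectrum of an isolated hypersurface singularity alternate in sign. For every $k \geq 3$, we give explicit polynomials in three variables whose $2k$-th Bernoulli moments violate both the strong and the weak form of the conjecture. We also give a single polynomial for which no choice of the parameter in the definition makes the signs alternate.

In the positive direction, we prove the weak form for all plane curve singularities, with a sharp lower bound in terms of the multiplicity. This extends a theorem of Br\'elivet and Hertling for irreducible curves. As a corollary, the weak form holds for all singularities of corank $c$ if and only if $c \leq 2$.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we show that the conjecture of Br\'elivet and Hertling on the higher moments of the singularity spectrum is false in three or more variables, and that its weak form is true in two. Both results come from formulas describing how the spectrum changes when a face of a Newton polyhedron is moved.

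Let $f : (\C^n, 0) \to (\C, 0)$ be a holomorphic germ with an isolated critical point and Milnor number $\mu$. The Hodge filtration and the monodromy on the vanishing cohomology of $f$ determine $\mu$ rational numbers
\[ 0 < \alpha_1 \leq \cdots \leq \alpha_\mu < n, \qquad \alpha_j + \alpha_{\mu + 1 - j} = n,\]
called the \emph{spectral numbers} of $f$ \cite{Steenbrink}. In examples, they cluster around their mean $n/2$. Hertling \cite{Hertling} proposed to quantify this by conjecturing that their variance is at most $(\alpha_\mu - \alpha_1)/12$, and showed that equality holds when $f$ is quasi-homogeneous. The inequality was proved for irreducible plane curves by M.~Saito \cite{Saito00} and for all plane curves by Br\'elivet \cite{Brelivet}.

Br\'elivet and Hertling \cite{BH} extended this to an infinite sequence of inequalities. For $\nu \in \R$, they define the \emph{Bernoulli moments} $\Gamma_{2k}(f, \nu)$ by
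\begin{equation} \label{eq:moments}
\sum_{k \geq 0} \Gamma_{2k}(f, \nu) \frac{t^{2k}}{(2k)!} = \left(\frac{t/2}{\sinh(t/2)}\right)^{\nu} \sum_{j = 1}^\mu \exp\left(t\left(\alpha_j - \frac n2\right)\right).
\end{equation}
For example, $\Gamma_0(f,\nu) = \mu$ and $\Gamma_2(f, \nu) = \sum_j (\alpha_j - n/2)^2 - \mu\nu/12$.

\begin{conjecture}[\cite{BH}] \label{conj:BH}
For every $f$ as above and every $k \geq 0$, we have
\begin{align}
(-1)^k\, \Gamma_{2k}(f, \alpha_\mu - \alpha_1) &\geq 0, \tag{S} \label{eq:S}\\
(-1)^k\, \Gamma_{2k}(f, n) &> 0. \tag{W} \label{eq:W}
\end{align}
\end{conjecture}

These are the \emph{strong} and \emph{weak} forms of the conjecture. The strong form implies the weak one, and its case $k = 1$ is Hertling's variance conjecture. In \cite{BH}, the strong form is proved for quasi-homogeneous and hyperbolic singularities, and the weak form for irreducible plane curves. It is also shown there that the conjecture is compatible with Thom--Sebastiani sums and that, for any fixed $f$, the signs are correct for $k \gg 0$.

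For integers $e \geq 1$ and $d > 2e$, consider the polynomial
\begin{equation} \label{eq:example}
f_{e, d} = (x^e + 2y^e + 4z^e)^2 + x^d + y^d + z^d.
\end{equation}
It has an isolated critical point at the origin (Lemma \ref{lem:nondegenerate}). Our main result is the following.

\begin{thm} \label{thm:main}
Let $k \geq 3$. If $e$ is a sufficiently large even integer and $f = f_{e, 5e/2}$, then
\[ (-1)^k\, \Gamma_{2k}(f, \alpha_\mu - \alpha_1) < 0 \quad \text{and} \quad (-1)^k\, \Gamma_{2k}(f, 3) < 0.\]
In particular, both forms of Conjecture \ref{conj:BH} are false.
\end{thm}

For instance, \eqref{eq:W} fails for $f_{100, 250}$ with $k = 3$; see Remark \ref{rem:numerical}.

The proof rests on a closed formula for the spectrum of $f_{e, d}$ (Theorem \ref{thm:formula}). The projectivised tangent cone of $f_{e, d}$ is a smooth plane curve of degree $e$, counted twice. The formula contains a term proportional to the canonical degree $e(e - 3)$ of this curve, and it is this term that has the wrong sign. To compute the spectrum, we add a variable to make $f_{e,d}$ non-degenerate for its Newton polyhedron. This device goes back to Arnold and was developed by Stevens \cite{Stevens}.

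\subsection{Changing the parameter}

If the Bernoulli moments of $f$ alternate for one value of $\nu$, then they do so for all larger values. One might therefore hope to repair Conjecture \ref{conj:BH} by increasing $\nu$. This is not possible, even if $\nu$ is allowed to depend on $f$.

\begin{thm} \label{thm:all parameters}
Let $n \geq 3$ and $N_4, \ldots, N_n \geq 2$, and let
\[ f = f_{5, 40}(x_1, x_2, x_3) + x_4^{N_4} + \cdots + x_n^{N_n}.\]
Then for every $\nu \in \R$, there exists $k$ such that $(-1)^k\, \Gamma_{2k}(f, \nu) < 0$.
\end{thm}

\subsection{Plane curves}

Three variables are necessary for a counterexample to the weak form. Indeed, among plane curves of a given multiplicity, the ordinary singularity minimises all the signed Bernoulli moments at once.

\begin{thm} \label{thm:curves}
Let $f : (\C^2, 0) \to (\C, 0)$ have an isolated critical point of multiplicity $m$. Then
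\[ (-1)^k\, \Gamma_{2k}(f, 2) \geq (-1)^k\, \Gamma_{2k}(x^m + y^m, 2) > 0 \quad \text{for all $k \geq 0$}.\]
\end{thm}

As in Br\'elivet's work on the variance \cite{Brelivet}, we decompose the spectrum into contributions from a collection of Newton polygons. We then let the slope of each edge vary as a real parameter, and show that every moment is monotone in this parameter.

Recall that the \emph{corank} of $f$ is the corank of its Hessian at the origin. Combining Theorems \ref{thm:all parameters} and \ref{thm:curves}, we obtain the following.

\begin{corollary} \label{cor:corank}
Let $0 \leq c \leq n$. The weak form of Conjecture \ref{conj:BH} holds for all germs of corank $c$ in $n$ variables if and only if $c \leq 2$.
\end{corollary}

\subsection{Remarks on conventions and scope}

In \cite{BH}, germs have $n + 1$ variables and the spectral numbers are smaller than ours by $1$. Since \eqref{eq:moments} is centred at the mean, this does not affect the Bernoulli moments.

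Our results do not decide the individual cases $k = 1, 2$ of Conjecture \ref{conj:BH} for $n \geq 3$; in particular, we make no claim about the variance conjecture. We also do not decide the strong form for plane curves.

\section{A trigonometric formula for the spectrum} \label{sec:formula}

\subsection{The characteristic function}

In this subsection, we restate Conjecture \ref{conj:BH} as the positivity of a power series.

Write $\Sp_f(q) = \sum_j q^{\alpha_j}$. We will often substitute $q = \exp(2\ii\,\theta)$, with the convention that $q^\alpha = \exp(2\ii\,\alpha\theta)$. Set
\[ \chi_f(\theta) = q^{-n/2}\Sp_f(q) = \sum_{j = 1}^\mu \cos\big((2\alpha_j - n)\theta\big) \quad \text{and} \quad \Phi_{f, \nu}(\theta) = \left(\frac{\theta}{\sin\theta}\right)^{\nu} \chi_f(\theta).\]
The function $\Phi_{f, \nu}$ is holomorphic for $|\theta| < \pi$. Putting $t = 2\ii\,\theta$ in \eqref{eq:moments}, we get
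\begin{equation} \label{eq:taylor}
\Phi_{f, \nu}(\theta) = \sum_{k \geq 0} (-1)^k\, \Gamma_{2k}(f, \nu) \frac{(2\theta)^{2k}}{(2k)!} \quad \text{for $|\theta| < \pi$}.
\end{equation}

For real $M \geq 1$, let
\begin{equation} \label{eq:cot}
C_M = \theta\cot(\theta/M) = M - \sum_{k \geq 1} 2\zeta(2k) M^{1 - 2k} (\theta/\pi)^{2k}.
\end{equation}
Note that every even Taylor coefficient of $C_M$ is strictly increasing in $M$. We also write
\[ \frac{\theta}{\sin\theta} = \sum_{k \geq 0} s_k \theta^{2k} = 1 + \frac{\theta^2}{6} + \frac{7\theta^4}{360} + \frac{31\theta^6}{15120} + \cdots,\]
where $s_k > 0$ for all $k$. Applying $1 - \theta\, d/d\theta$ to both sides gives
\begin{equation} \label{eq:negative series}
\frac{\theta}{\sin\theta}\, C_1 = \sum_{k \geq 0} (1 - 2k) s_k \theta^{2k}.
\end{equation}

The spectral numbers of $x^N$ are $1/N, \ldots, (N - 1)/N$, so
\begin{equation} \label{eq:one variable}
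\Sp_{x^N}(q) = \frac{q^{1/N} - q}{1 - q^{1/N}}, \qquad \chi_{x^N}(\theta) = \frac{\sin(\theta - \theta/N)}{\sin(\theta/N)}, \qquad \Phi_{x^N, 1} = C_N - C_1.
\end{equation}
By the Thom--Sebastiani theorem for the spectrum \cite{Varchenko, ScherkSteenbrink}, we have $\chi_{f + g} = \chi_f\chi_g$ when $f$ and $g$ are germs in disjoint sets of variables. Since $\chi_{x^2} = 1$, adding the square of a new variable does not change $\chi_f$.

\subsection{Spectra of non-degenerate singularities}

Recall that a polynomial $F$ in $n$ variables is \emph{convenient} if its Newton polyhedron meets every coordinate axis. It is \emph{non-degenerate} if its initial form with respect to any positive weights has no critical point in $(\C^*)^n$. If $F$ has both properties and a critical point at the origin, then this critical point is isolated \cite{Kouchnirenko}. Let $\varphi : \R_{\geq 0}^n \to \R_{\geq 0}$ be the function which is homogeneous of degree one and equal to $1$ on the compact faces of the Newton polyhedron. The spectrum is given by Steenbrink's formula, proved by Varchenko--Khovanskii \cite{VK} and M.~Saito \cite{Saito88}:
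\[ \Sp_F(q) = \sum_{I \subseteq \{1, \ldots, n\}} (-1)^{n - |I|} (1 - q)^{|I|} \sum_{v \in \Z_{\geq 0}^I} q^{\varphi(v)}.\]
Collecting the terms with the same $v$, we may rewrite this as
\begin{equation} \label{eq:newton}
\Sp_F(q) = \sum_{v \in \Z_{\geq 0}^n} \gamma(v_1) \cdots \gamma(v_n)\, q^{\varphi(v)}, \qquad \gamma(a) = \begin{cases} -q, & a = 0, \\ 1 - q, & a > 0. \end{cases}
\end{equation}

Now fix $d > 2e$. Write $G = x^e + 2y^e + 4z^e$ and $H = x^d + y^d + z^d$, and let
\[ F = -w^2 + 2wG + H = f_{e, d} - (w - G)^2.\]

\begin{lemma} \label{lem:nondegenerate}
The polynomial $F$ is convenient and non-degenerate. Hence $f_{e, d}$ has an isolated critical point at the origin, and $\chi_{f_{e, d}} = \chi_F$.
\end{lemma}

\begin{proof}
It is clear that $F$ is convenient. Write $(x_1, x_2, x_3) = (x, y, z)$ and $(c_1, c_2, c_3) = (1, 2, 4)$. Given positive weights, let $I$ index those of $x_1, x_2, x_3$ with the smallest weight, and set $G_I = \sum_{i \in I} c_i x_i^e$ and $H_I = \sum_{i \in I} x_i^d$. If $w^2$ and $H_I$ have the same weight, then $wG_I$ has smaller weight, because $d > 2e$. So the initial form of $F$ is one of
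\[ -w^2, \quad H_I, \quad 2wG_I, \quad -w^2 + 2wG_I, \quad 2wG_I + H_I.\]
Each of the first four has a partial derivative which is a non-zero monomial. At a critical point of the last one in $(\C^*)^4$, we have $G_I = 0$ and $x_i^{d - e} = \lambda c_i$ for $i \in I$, where $\lambda = -2ew/d$. The absolute values of the terms of $G_I$ are then proportional to $c_i^{d/(d - e)}$. Since $d/(d - e) > 1$, the largest of these exceeds the sum of the others, which contradicts $G_I = 0$. So $F$ is non-degenerate. The remaining claims follow by taking $w - G$ as a coordinate.
\end{proof}

\subsection{The main formula}

We can now compute the spectrum of \eqref{eq:example}. The answer has the same shape as the formula for Yomdin series conjectured by Steenbrink and proved by M.~Saito \cite{Saito91}, although here the critical locus of $G^2$ has dimension two.

\begin{thm} \label{thm:formula}
Let $f = f_{e, d}$ and $m = 2e$. Then
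\begin{equation} \label{eq:formula}
\Phi_{f, 3} = (C_m - C_1)^3 + \frac{e\,\theta}{\sin\theta}\,(C_d - C_m)\big(C_d + C_m + (e - 3)C_1\big).
\end{equation}
\end{thm}

\begin{proof}
We apply \eqref{eq:newton} to $F$. Consider a monomial of degree $a$ in $w$ and total degree $s$ in $x, y, z$. The Newton polyhedron of $F$ has two compact facets, and the value of $\varphi$ on this monomial is
\[ \varphi = \begin{cases} a + (s - ae)/m, & s \leq ae, \\ a + (s - ae)/d, & s \geq ae. \end{cases}\]
Write $\eta = 1 - q$. Since $\sum_{a \geq 0} \gamma(a) u^a = \eta/(1 - u) - 1$, the sum of $\gamma(v_1)\gamma(v_2)\gamma(v_3)$ over $v_1 + v_2 + v_3 = s$ is given, for $s \geq 1$, by the quadratic polynomial
\[ b(s) = \eta^3 \binom{s + 2}{2} - 3\eta^2 (s + 1) + 3\eta.\]
If we use the linear function $a + (s - ae)/m = a/2 + s/m$ in place of $\varphi$, then \eqref{eq:newton} factors as $q^{1/2}\Sp_{x^m}(q)^3$. Correcting the terms with $s = ae + i$ and $i \geq 1$, we get
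\begin{equation} \label{eq:correction}
\Sp_F(q) = q^{1/2}\Sp_{x^m}(q)^3 + \sum_{i \geq 1} h(i)\big(q^{i/d} - q^{i/m}\big), \qquad h(i) = \sum_{a \geq 0} \gamma(a) q^a\, b(i + ae).
\end{equation}

To compute $h(i)$, note that
\[ \sum_{a \geq 0} \gamma(a) q^a = 0, \qquad \sum_{a \geq 0} a\gamma(a) q^a = \frac{q}{\eta}, \qquad \sum_{a \geq 0} a^2\gamma(a) q^a = \frac{q(1 + q)}{\eta^2}.\]
We have $b'(i) = \eta^3(i + 3/2) - 3\eta^2$ and $b''(i) = \eta^3$, so Taylor's formula gives
\[ h(i) = \frac{eq}{\eta}\, b'(i) + \frac{e^2 q(1 + q)}{2\eta^2}\, b''(i) = eq\eta^2\, i + \frac{e(e - 3)}{2}\, q\eta(1 + q).\]
We now sum the series in \eqref{eq:correction} as rational functions and substitute $q = \exp(2\ii\,\theta)$. Then $q^{-1}\eta^2 = -4\sin^2\theta$ and $q^{-1}\eta(1 + q) = -4\ii\sin\theta\cos\theta$, while
\[ \sum_{i \geq 1} i q^{i/M} = -\frac{1 + \cot^2(\theta/M)}{4} \quad \text{and} \quad \sum_{i \geq 1} q^{i/M} = \frac{-1 + \ii\cot(\theta/M)}{2}.\]
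Multiplying \eqref{eq:correction} by $q^{-2}$ and using Lemma \ref{lem:nondegenerate}, we obtain
\begin{equation} \label{eq:chi}
\chi_f(\theta) = (Y - \cos\theta)^3 + e(X - Y)\big(X + Y + (e - 3)\cos\theta\big),
\end{equation}
where $X = \sin\theta\cot(\theta/d)$ and $Y = \sin\theta\cot(\theta/m)$. Multiplying by $(\theta/\sin\theta)^3$ gives \eqref{eq:formula}.
\end{proof}

To illustrate, take $e = 1$. Since $\theta/\sin\theta = C_2 - C_1$, the right hand side of \eqref{eq:formula} becomes $(C_2 - C_1)(C_d - C_1)^2$. This is the series attached to $x^2 + y^d + z^d$, as expected.

\section{Counterexamples in three or more variables} \label{sec:counterexamples}

In this section, we deduce Theorems \ref{thm:main} and \ref{thm:all parameters} from Theorem \ref{thm:formula}. For the first, we let $e$ and $d$ tend to infinity together. For the second, we evaluate at a single value of $\theta$.

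\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a rational number $L > 2$, and let $e \to \infty$ through integers such that $d = Le$ is an integer. Write $f = f_{e, d}$. By \eqref{eq:cot}, we have
\[ C_d/e \to L, \qquad C_m/e \to 2, \qquad C_1/e \to 0\]
coefficient by coefficient. Hence, by \eqref{eq:formula} and \eqref{eq:negative series},
\begin{equation} \label{eq:limit}
\frac{\Phi_{f, 3}}{e^3} \to 8 + (L - 2)\frac{\theta}{\sin\theta}(L + 2 + C_1) = 8 + (L - 2)\sum_{k \geq 0} (L + 3 - 2k)\, s_k \theta^{2k}.
\end{equation}

The log canonical threshold of $f$ is $\min(\alpha_1, 1)$, and it is at most $3/(2e)$ since $f$ has multiplicity $2e$. So $\alpha_1 \to 0$. Since $\alpha_\mu - \alpha_1 = 3 - 2\alpha_1$, the series
\[ \frac{\Phi_{f, \alpha_\mu - \alpha_1}}{e^3} = \left(\frac{\sin\theta}{\theta}\right)^{2\alpha_1}\frac{\Phi_{f, 3}}{e^3}\]
has the same limit \eqref{eq:limit}.

Now take $L = 5/2$. For $k \geq 1$, the coefficient of $\theta^{2k}$ in the limit is $(11 - 4k)s_k/4$, which is negative if $k \geq 3$. The theorem follows from \eqref{eq:taylor}.
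\end{proof}

\begin{remark} \label{rem:numerical}
For $(e, d) = (100, 250)$, the coefficients of $\theta^6$ in the two summands of \eqref{eq:formula} are $260.27\ldots$ and $-358.98\ldots$, respectively. So $\Gamma_6(f_{100, 250}, 3) > 0$, contrary to \eqref{eq:W}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all parameters}]
Let $\theta_0 = 40\pi/41$ and $c = \cos(\pi/41)$, so that $0.99 < c < 1$. We evaluate \eqref{eq:chi} at $\theta_0$ with $(e, d) = (5, 40)$. We have $\cos\theta_0 = -c$ and
\[ X = \sin\frac{\pi}{41}\cot\frac{\pi}{41} = c, \qquad 0 < Y = \sin\frac{\pi}{41}\cot\frac{4\pi}{41} < \frac14.\]
Therefore
\[ \chi_{f_{5, 40}}(\theta_0) = (Y + c)^3 - 5(c - Y)^2 < 1.25^3 - 5 \cdot 0.74^2 < 0.\]
By \eqref{eq:one variable}, we have $\chi_{x^N}(\theta_0) > 0$ for all $N \geq 2$. So $\chi_f(\theta_0) < 0$, and hence $\Phi_{f, \nu}(\theta_0) < 0$ for all $\nu \in \R$. Since $0 < \theta_0 < \pi$, the series \eqref{eq:taylor} converges at $\theta_0$, so one of its coefficients must be negative.
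\end{proof}

\section{Bernoulli moments of plane curves} \label{sec:curves}

In this section, we prove Theorem \ref{thm:curves}. Throughout, $f$ is a germ in two variables with an isolated critical point of multiplicity $m$, and $r$ is the number of branches of the curve $f = 0$. By finite determinacy, we may assume that $f$ is a polynomial.

\subsection{A decomposition of the spectrum}

We begin by defining the terms of the decomposition. Let
\[ E(x, \theta) = \frac{\theta \exp(2\ii\, x\theta)}{\sin\theta}.\]
For integers $1 \leq a \leq b$ and $1 \leq i \leq a - 1$, set
\[ x_i = \frac ia - \frac12 \quad \text{and} \quad \sigma_i = \left\lfloor \frac{ib}{a} \right\rfloor - \frac{ib}{a} + \frac12.\]
These numbers lie in $[-1/2, 1/2]$. For real $M > 0$ and real $\theta$ near $0$, we define
\begin{equation} \label{eq:Psi}
\Psi_{a, b}(M) = M \sum_{i = 1}^{a - 1} \re\big(E(x_i, \theta)\, E(\sigma_i, \theta/M)\big),
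\end{equation}
which we regard as a power series in $\theta^2$.

\begin{proposition} \label{prop:decomposition}
The series $\Phi_{f, 2} - (C_m - C_1)^2$ is a finite sum of terms of the form
\[ \Psi_{a, b}(M') - \Psi_{a, b}(M), \quad \text{with $1 \leq a \leq b \leq M < M'$}.\]
\end{proposition}

For the proof, we use two standard facts. First, the spectral number $1$ has multiplicity $r - 1$ (see, e.g., \cite{SSS}). Second, for $0 < \alpha < 1$, the number of spectral numbers in $(0, \alpha]$ is the colength of the multiplier ideal $\cJ(f^\alpha)$ at the origin \cite{Varchenko, Budur}. By symmetry, these facts determine the spectrum.

If $\Delta$ is an effective $\Q$-divisor on a smooth surface $Y$, then $\cO_Y(-\lfloor \Delta \rfloor)/\cJ(\Delta)$ has finite support. Write $\ell_p(\Delta)$ for its length at a point $p$.

\begin{lemma} \label{lem:colength}
Let $\rho : Y' \to Y$ be a composition of blow-ups of points over $p$, and let $\cL = \omega_{Y'/Y}(-\lfloor \rho^*\Delta \rfloor)$. Then
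\[ \ell_p(\Delta) = \dim \big(\cO_Y(-\lfloor \Delta \rfloor)/\rho_*\cL\big)_p + \sum_{p' \in \rho^{-1}(p)} \ell_{p'}(\rho^*\Delta).\]
\end{lemma}

\begin{proof}
Let $\cL' = \omega_{Y'/Y} \otimes \cJ(\rho^*\Delta) \subseteq \cL$. By the birational transformation rule and local vanishing \cite[Theorems 9.2.33 and 9.4.1]{Lazarsfeld}, we have $\rho_*\cL' = \cJ(\Delta)$ and $R^1\rho_*\cL' = 0$. So $\rho_*\cL/\cJ(\Delta) = \rho_*(\cL/\cL')$, and the lemma follows by taking lengths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
We first construct a resolution in stages. Blow up the origin. At each later stage, consider a point $p$ where the total transform of $f = 0$ does not have simple normal crossings. By induction, $p$ will lie on exactly one exceptional curve. Choose local coordinates $(y, s)$ at $p$ in which this curve is $s = 0$ and the pullback of $f$ is $s^N g$, with $g$ divisible by neither $s$ nor $y$. We record the monomial $y^i s^j$ as the point $(i, j)$. The vertices of the Newton polygon of $s^N g$ are then
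\[ P_h = (a_h, b_h) \quad (1 \leq h \leq u + 1), \qquad a_1 > \cdots > a_{u + 1} = 0, \qquad N = b_1 < \cdots < b_{u + 1},\]
where $a_1$ is the intersection number of $g = 0$ and $s = 0$ at $p$. Perform the toric modification given by a regular subdivision of the normal fan. The strict transform of $g = 0$ avoids the torus-fixed points. It meets only the divisors attached to the compact edges, with intersection numbers equal to the lattice lengths of those edges. Write $\lambda_p$ for the sum of these lengths.

The process terminates, since the total transform fails to have simple normal crossings at only finitely many infinitely near points. At every stage we have $a_1 \leq m \leq N$: this holds after the first blow-up, and afterwards $a_1$ cannot increase and $N$ cannot decrease. So $a_h \leq b_h$ for all $h$. Moreover, the intersection number of the strict transform with the reduced exceptional divisor is $m$ after the first blow-up and $r$ at the end. Hence
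\begin{equation} \label{eq:branches}
r = m + \sum_p (\lambda_p - a_1(p)).
\end{equation}

We next compute the contribution of a point $p$ to the spectrum. Let $(0, M_h)$ be the point where the line through $P_h$ and $P_{h + 1}$ meets the $j$-axis, and put $M_0 = N$. Then
\[ b_h \leq M_{h - 1} < M_h \quad \text{for $1 \leq h \leq u$},\]
and $M_0$ and $M_u = b_{u+1}$ are integers. For $1 \leq h \leq u$, define
\[ \varphi_{h, M}(i, j) = \frac{i}{a_h} + \frac{1}{M}\left(j - \frac{ib_h}{a_h}\right) \quad \text{and} \quad K_h = \left\{(i, j) \in \Z_{> 0}^2 \;\middle|\; j > \frac{ib_h}{a_h}\right\},\]
and set $K_{u + 1} = \emptyset$. Thus $\varphi_{h, M}$ is the linear form with value $1$ at $P_h$ and at $(0, M)$. In particular, $\varphi_{1, M_0} = j/N$ and $\varphi_{h, M_h} = \varphi_{h + 1, M_h}$. Let $\varphi$ be the minimum of $j/N$ and the forms $\varphi_{h, M_h}$. Then $\varphi = j/N$ outside $K_1$, and $\varphi = \varphi_{h, M_h}$ on $K_h \setminus K_{h + 1}$. So we have a telescoping sum
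\begin{equation} \label{eq:telescope}
D_p(q) := \sum_{(i, j) \in K_1} \big(q^{\varphi(i, j)} - q^{j/N}\big) = \sum_{h = 1}^u \big(S_h(M_h) - S_h(M_{h - 1})\big),
\end{equation}
where $S_h(M) = \sum_{(i, j) \in K_h} q^{\varphi_{h, M}(i, j)}$.

Apply Lemma \ref{lem:colength} to the toric modification at $p$, with $\Delta = \alpha \operatorname{div}(s^N g)$ and $0 < \alpha < 1$. Both $\cO_Y(-\lfloor \Delta \rfloor)$ and $\rho_*\cL$ are monomial ideals. The first contains $y^{i - 1}s^{j - 1}$ if and only if $j/N > \alpha$, and the second contains it if and only if $\varphi(i, j) > \alpha$. The dimension of their quotient is therefore the sum of the coefficients of $D_p$ in exponents at most $\alpha$. In the same way, the first blow-up contributes the number of $(i, j) \in \Z_{> 0}^2$ with $(i + j)/m \leq \alpha$. Finally, the coefficient of $q$ in $D_p$ is $(\lambda_p - 1) - (a_1 - 1)$. Together with \eqref{eq:branches}, this shows that
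\begin{equation} \label{eq:low exponents}
\Sp_f(q) \quad \text{and} \quad \Sp_{x^m}(q)^2 + \sum_p D_p(q) \quad \text{agree in all exponents at most $1$}.
\end{equation}

We now replace $D_p$ by a symmetric polynomial. Let $T_h(M)$ be the part of the sum $S_h(M)$ with $1 \leq i \leq a_h - 1$, and set
\[ R_p(q) = (1 - q)\sum_{h = 1}^u \big(T_h(M_h) - T_h(M_{h - 1})\big).\]
Translation by $P_h$ increases $\varphi_{h, M}$ by $1$, so
\[ (1 - q)S_h(M) = T_h(M) + \frac{q^{1 + 1/M}}{1 - q^{1/M}}.\]
Substituting into \eqref{eq:telescope}, we get
\begin{equation} \label{eq:R}
R_p(q) = (1 - q)^2 D_p(q) - (1 - q)\left(\frac{q^{1 + 1/M_u}}{1 - q^{1/M_u}} - \frac{q^{1 + 1/M_0}}{1 - q^{1/M_0}}\right).
\end{equation}
The second term is a finite sum of powers of $q$, since $M_0$ and $M_u$ are integers. So is the first: $\varphi$ is linear on the cone spanned by $P_h$ and $P_{h + 1}$, with value $1$ at these two lattice points, and the same holds for $j/N$ on the cone spanned by $P_1$ and $(0, N)$. Thus $R_p$ is a finite sum of positive powers of $q$. By \eqref{eq:R}, it agrees with $D_p$ in exponents at most $1$.

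To check the symmetry, write $(a, b) = (a_h, b_h)$. Summing over $j$ and substituting $q = \exp(2\ii\,\theta)$ gives
\begin{equation} \label{eq:T}
q^{-1}(1 - q)T_h(M) = \frac{\sin\theta}{\sin(\theta/M)}\sum_{i = 1}^{a - 1} \exp\big(2\ii\,\theta(x_i + \sigma_i/M)\big).
\end{equation}
If $a \nmid ib$, then $(x_{a - i}, \sigma_{a - i}) = (-x_i, -\sigma_i)$, so these terms have a real sum for real $\theta$. If $a \mid ib$, then $\sigma_i = 1/2$, and these terms sum to
\[ \sin\theta\,\big(\cot(\theta/M) + \ii\big)\sum_{a \mid ib} \cos(2x_i\theta).\]
So the imaginary part of \eqref{eq:T} does not depend on $M$. Hence $q^{-1}R_p(q)$ is real for real $\theta$, which means that $R_p$ is invariant under $q^\alpha \mapsto q^{2 - \alpha}$. Since $\Sp_f$ and $\Sp_{x^m}^2$ have the same symmetry, \eqref{eq:low exponents} implies that
\[ \Sp_f(q) = \Sp_{x^m}(q)^2 + \sum_p R_p(q).\]
The real part of \eqref{eq:T} is $(\sin\theta/\theta)^2\,\Psi_{a, b}(M)$, so the proposition follows on multiplying by $q^{-1}(\theta/\sin\theta)^2$.
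\end{proof}

\subsection{Monotonicity in the slope}

It remains to show that each term in Proposition \ref{prop:decomposition} has non-negative coefficients.

\begin{lemma} \label{lem:monotone}
Let $1 \leq a \leq b$ and $k \geq 0$. The coefficient of $\theta^{2k}$ in $\Psi_{a, b}(M)$ is a non-decreasing function of $M \in [b, \infty)$.
\end{lemma}

\begin{proof}
The constant term is $(a - 1)M$, so we may assume that $k \geq 1$. By \eqref{eq:one variable}, we have
\begin{equation} \label{eq:sum of E}
\sum_{i = 1}^{a - 1} E(x_i, \theta) = C_a - C_1.
\end{equation}
If $a \mid b$, then $\sigma_i = 1/2$ for all $i$, so $\Psi_{a, b}(M) = (C_a - C_1)C_M$ and the lemma follows from \eqref{eq:cot}. We assume from now on that $a \nmid b$. Then $a \geq 2$ and $M \geq a + 1$.

The generating function for the Bernoulli polynomials $B_l$ gives
\[ E(x, \theta) = \sum_{l \geq 0} \beta_l(x)\left(\frac{\ii\,\theta}{\pi}\right)^l, \qquad \beta_l(x) = \frac{(2\pi)^l}{l!}B_l\left(x + \frac12\right).\]
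For $|x| \leq 1/2$, we have $\beta_0 = 1$ and $|\beta_1(x)| \leq \pi$, and the Fourier expansion of $B_l$ shows that $|\beta_l(x)| \leq 2\zeta(l)$ for $l \geq 2$. In particular,
\begin{equation} \label{eq:bounds}
|\beta_l(x)| < 3.29 \quad \text{for all $l$}, \qquad |\beta_l(x)| < 2.41 \quad \text{for $l \geq 3$}.
\end{equation}
By \eqref{eq:Psi}, the coefficient of $(\theta/\pi)^{2k}$ in $\Psi_{a, b}(M)$ is
\[ (-1)^k \sum_{i = 1}^{a - 1}\sum_{l = 0}^{2k} \beta_{2k - l}(x_i)\beta_l(\sigma_i) M^{1 - l}.\]
We differentiate with respect to $M$. The terms with $l = 1$ disappear. By \eqref{eq:sum of E}, the terms with $l = 0$ contribute
\[ A = 2\zeta(2k)(1 - a^{1 - 2k}).\]
The contribution of the remaining terms is bounded in absolute value by
\[ B = \sum_{i = 1}^{a - 1}\sum_{l = 2}^{2k} (l - 1)\,|\beta_{2k - l}(x_i)\beta_l(\sigma_i)|\, M^{-l}.\]
So it suffices to prove that $B < A$. There are four cases.

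If $k = 1$, then $B \leq 2\zeta(2)(a - 1)/M^2 < A$, since $M^2 > a$.

If $a = 2$, then $b$ is odd and $x_1 = \sigma_1 = 0$. We have $\beta_l(0) = 0$ for odd $l$, and $|\beta_l(0)| = 2\sum_{j \geq 1}(-1)^{j - 1}j^{-l} < 2$ for even $l \geq 2$. Since $M \geq 3$, we get
\[ B \leq 4\sum_{j \geq 1}(2j - 1)\,9^{-j} = \frac58 < 1 < A.\]

In the two remaining cases, $a \geq 3$ and $k \geq 2$, so $A > 2(1 - 1/27) > 1.92$. If $k = 2$, then
\[ B \leq (a - 1)\left(\frac{3.29^2}{(a + 1)^2} + \frac{2 \cdot 2.41\,\pi}{(a + 1)^3} + \frac{3 \cdot 2.41}{(a + 1)^4}\right).\]
The right hand side is decreasing for $a \geq 3$ and is less than $1.89$ at $a = 3$. If $k \geq 3$, then one of $l$ and $2k - l$ is at least $3$, so \eqref{eq:bounds} gives
\[ B \leq 3.29 \cdot 2.41\,(a - 1)\sum_{l \geq 2}(l - 1)M^{-l} < \frac{7.93\,(a - 1)}{(M - 1)^2} \leq \frac{7.93\,(a - 1)}{a^2} < 1.77.\]
Thus $B < A$ in all cases.
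\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By \eqref{eq:one variable}, we have $\Phi_{x^m + y^m, 2} = (C_m - C_1)^2$. Since $m \geq 2$, all even coefficients of this series are positive by \eqref{eq:cot}. By Proposition \ref{prop:decomposition} and Lemma \ref{lem:monotone}, the series $\Phi_{f, 2} - (C_m - C_1)^2$ has non-negative coefficients. The theorem now follows from \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corank}]
Suppose that $f$ has corank $c \leq 2$. If $n = 1$, then \eqref{eq:W} follows from \eqref{eq:one variable} and \eqref{eq:cot}. If $n \geq 2$, then by the splitting lemma, $f = g(x_1, x_2) + x_3^2 + \cdots + x_n^2$ in suitable coordinates. So $\Phi_{f, n} = (\theta/\sin\theta)^{n - 2}\,\Phi_{g, 2}$ has positive even coefficients by Theorem \ref{thm:curves}.

If $c \geq 3$, take $N_i = 3$ for $4 \leq i \leq c$ and $N_i = 2$ for $i > c$ in Theorem \ref{thm:all parameters}. The resulting germ has corank $c$ and violates \eqref{eq:W}.
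\end{proof}

\end{document}
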